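\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{Example}[theorem]{Example}
\numberwithin{equation}{section}
\newenvironment{prf}{\trivlist\item[\hskip\labelsep{\bf Proof:}]\ignorespaces}{\qed\endtrivlist}

\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}

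\title{Somos-5 sequences over local algebras and the growth of their shadows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harrow and Hone constructed sigma function solutions of the Somos-5 recurrence over the dual numbers, and left open whether these account for all initial data. We solve the initial value problem analytically over every finite-dimensional commutative local $\C$-algebra, for all invertible initial values and all coefficients $\al,\be$ that are not both nilpotent, and we determine exactly when their formula applies. Off the discriminant, we give the general dual solution in an elementary closed form. For positive non-stationary data, we deduce that a shadow which changes the first integral eventually has the sign of that change. The corresponding orbit of the dual QRT map grows linearly, except over a single invariant curve that exists precisely when $\al^3<\be^2<2\al^3$. We also prove conjectures of Ovsienko and Tabachnikov on the positivity and growth of dual Somos-4 sequences.
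\end{abstract}

\section{Introduction}

The dual numbers $\D=\C[\ve]/\langle\ve^2\rangle$ form the even part of the Grassmann algebra on two generators. Taking more generators, or truncating at a higher power of $\ve$, gives other finite-dimensional commutative local algebras. A recurrence with the Laurent property \cite{FZ} can be iterated in any of these, provided that its initial values are units. Over $\D$ the iterates are $X_n=x_n+y_n\ve$, where $(x_n)$ solves the original recurrence. If the coefficients do not involve $\ve$, then $(y_n)$ solves its linearization, and is called a \emph{shadow} of $(x_n)$ \cite{Ov}. Ovsienko and Tabachnikov \cite{OT} obtained many integer sequences in this way. They made several conjectures about their signs and growth, and noted that their asymptotics were unknown.

Our subject is the Somos-5 recurrence
\begin{equation}\label{s5}
X_{n+3}X_{n-2}=\al X_{n+2}X_{n-1}+\be X_{n+1}X_n .
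\end{equation}
Hone \cite{H5} solved it over $\C$ with the Weierstrass sigma function. Harrow and Hone \cite{HH} studied it over $\D$, following the treatment of Somos-4 in \cite{H4}, and gave analytic solutions, a formula by variation of parameters, and Hankel determinants. Since then, Chang and Liu \cite{CL} have treated the bilateral initial value problem by Hankel determinants, and Xu \cite{Xu} has studied elliptic sequences over commutative rings by algebraic methods.

To our knowledge, three questions arising from \cite{HH} have remained open. First, the sigma function formula was shown to give solutions over $\D$, but not to give all of them; the same problem is stated for Somos-4 in \cite{H4}. Second, the fifth shadow, which changes the first integral, was expressed through unevaluated modular derivatives, sums of ratios of determinants, or determinants of growing size. None of these reveals its behaviour for large $n$. Third, plots for $\al=\be=1$ suggested that the corresponding orbits of the dual Quispel--Roberts--Thompson (QRT) map spiral outwards.

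This article answers all three. Section 2 collects the identities we need. Section 3 solves the initial value problem over local algebras (Theorem \ref{ivp}) and finds the exact range of the formula of \cite{HH} (Theorem \ref{sharp}). Section 4 gives the general dual solution in closed form (Theorem \ref{closed}). Section 5 determines the growth and sign of shadows (Theorem \ref{sign}) and decides which orbits spiral out (Theorem \ref{twist}). Section 6 treats the Somos-4 conjectures of \cite{OT}, and a short conclusion follows.

\section{Somos-5 recurrence over a local algebra}

To begin with, let $(x_n)$ solve \eqref{s5} with $\al,\be,x_0,\dots,x_4$ as indeterminates. Each $x_n$ belongs to $\Z[\al,\be,x_0^{\pm1},\dots,x_4^{\pm1}]$ \cite{FZ} and has non-negative coefficients \cite{Sp,BPW}. Put
$$
w_n=\frac{x_{n+2}x_{n-1}}{x_{n+1}x_n},\qquad
p_n=w_{n-1}w_n=\frac{x_{n+2}x_{n-2}}{x_n^2},\qquad
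K_n=\frac{x_{n+2}x_{n-2}+\al x_n^2}{x_{n+1}x_{n-1}} .
$$
The following facts are standard \cite{H5,HH}. The ratios $w_n$ satisfy
\begin{equation}\label{qrt}
w_{n-1}w_nw_{n+1}=\al w_n+\be .
\end{equation}
The QRT map $\varphi:(w_1,w_2)\mapsto(w_2,w_3)$ preserves the form $\dd\log w_1\wedge\dd\log w_2$ and the function
\begin{equation}\label{J}
J=w_1+w_2+\al\Big(\frac1{w_1}+\frac1{w_2}\Big)+\frac{\be}{w_1w_2},
\end{equation}
and for all $n$ we have
\begin{equation}\label{K}
K_nK_{n+1}=K:=\be+\al J .
\end{equation}
We shall often use the conservation of $J$ in the two forms
\begin{equation}\label{ids}
w_{n-1}+w_n+w_{n+1}=J-\frac{\al}{w_n},\qquad
(p_n+\al)(w_{n-1}+w_n)=Jp_n-\be .
\end{equation}

Now let $R$ be a finite-dimensional commutative local $\C$-algebra, and write $r\mapsto\bar r\in\C$ for reduction modulo its maximal ideal. Given $\al,\be\in R$ and units $X_0,\dots,X_4\in R^*$, \emph{the solution} $(X_n)$ of \eqref{s5} means the sequence obtained by evaluating the Laurent polynomials $x_n$. It is defined even if some terms are not units. The quantities $J,K,K_2,K_3$, $w_0,\dots,w_3$ and $p_0,\dots,p_4$ are Laurent polynomials too, so they have values in $R$.

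A function holomorphic near $\bar{\mathbf r}\in\C^d$ can be evaluated at $\mathbf r\in R^d$ by its Taylor series, which terminates. Let $\cO$ be the ring of holomorphic germs at $(\bar\al,\bar\be,\bar X_0,\dots,\bar X_4)\in\C^7$; a bar also denotes the value of a germ at this point. Evaluation at the given data is a homomorphism $\cO\to R$ that commutes with holomorphic functions and sends $x_n$ to $X_n$. It is therefore enough to prove analytic formulae in $\cO$, which is an integral domain in which no $x_n$ is zero.

\section{Analytic solution of the initial value problem}

The function $\si(z)=\si(z;g_2,g_3)$ is entire in all three variables. Its zeros in $z$ form a discrete group $\Lambda$, of rank less than two when the cubic $\eta^2=4\xi^3-g_2\xi-g_3$ is singular. In every case, $z\mapsto(\wp(z),\wp'(z))$ maps $\C\setminus\Lambda$ onto the smooth affine points of the cubic.

We use $(\xi,\eta,g_2)\in\C^3$ as coordinates for a cubic with a marked point, so that $g_3=4\xi^3-g_2\xi-\eta^2$. The point is smooth unless $\eta=0$ and $g_2=12\xi^2$. Near a smooth point, a solution $z_0$ of
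\begin{equation}\label{log}
\wp(z_0)=\xi,\qquad \wp'(z_0)=\eta
\end{equation}
can be chosen holomorphically in $(\xi,\eta,g_2)$. Indeed, if $\eta\ne0$, solve the first equation by the implicit function theorem; the second follows by continuity of the sign. If $\eta=0$, then $\wp''(z_0)\neq0$ and we can solve the second equation; the first follows because $\xi$ is a simple root of $4\xi^3-g_2\xi-g_3-\eta^2$.

The next lemma shows that a normalized translate of $\si$, familiar from Hermite's solution of the Lam\'e equation, still makes sense where $z_0$ does not exist.

\begin{lemma}\label{Sig}
There is an entire function $\Sigma(z;\xi,\eta,g_2)$ on $\C^4$ such that
$$
\Sigma=\frac{\si(z_0+z)}{\si(z_0)}\,e^{-z\zeta(z_0)}
$$
whenever \eqref{log} holds, and $\Sigma=e^{-\xi z^2/2}$ when the marked point is singular.
\end{lemma}
\begin{prf}
The displayed expression satisfies $\Sigma(0)=1$, $\Sigma'(0)=0$ and $(\log\Sigma)''=-f$, where $f''=6f^2-g_2/2$, $f(0)=\xi$ and $f'(0)=\eta$. So its Taylor coefficients in $z$ are polynomials in $\xi,\eta,g_2$, and it does not depend on the choice of $z_0$. It is holomorphic off the set $\{\eta=0,\ g_2=12\xi^2\}$. This set has codimension two, so $\Sigma$ extends to $\C^4$ by Hartogs' theorem, with the same polynomials as coefficients. On the exceptional set, $f$ is the constant $\xi$.
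\end{prf}

Suppose that $\si(\ka)\neq0$. Write $(\la,\mu,\nu)=(\wp(\ka),\wp'(\ka),\wp''(\ka))$ and
$$
\tau_n=\Sigma(n\ka;\xi,\eta,g_2)/\si(\ka)^{n^2},\qquad d=\la-\xi .
$$
Then $\tau_0=1$, and
\begin{gather}
\tau_1\tau_{-1}=d,\qquad 2\tau_{\pm2}\tau_{\mp1}^2=\nu d-\mu^2\pm\mu\eta,\label{tau1}\\
\tau_{n+2}\tau_{n-2}=\mu^2\tau_{n+1}\tau_{n-1}+(\tfrac14\nu^2-3\la\mu^2)\tau_n^2 .\label{tau2}
\end{gather}
By continuity it suffices to check this for generic arguments, where $\tau_{n+1}\tau_{n-1}/\tau_n^2=\la-\wp(z_0+n\ka)$. The equation of the cubic reads
\begin{equation}\label{cubic}
\eta^2=\mu^2-2\nu d+12\la d^2-4d^3,
\end{equation}
so the addition theorem becomes
\begin{equation}\label{add}
2d^2\big(\la-\wp(z_0\pm\ka)\big)=\nu d-\mu^2\pm\mu\eta .
\end{equation}
This gives \eqref{tau1}. Multiplying the two equations \eqref{add} and translating $z_0$ gives \eqref{tau2}.

\begin{lemma}\label{unif}
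Let $\la,\mu,\nu\in\cO$ with $\mu\neq0$ and $(\bar\mu,\bar\nu)\neq(0,0)$. Put $g_2=12\la^2-2\nu$ and $g_3=4\la^3-g_2\la-\mu^2$. Suppose that non-zero elements $d_n$ of the fraction field of $\cO$ satisfy
\begin{equation}\label{dn}
d_n^2(d_{n+1}+d_{n-1})=\nu d_n-\mu^2,\qquad
d_n^2d_{n+1}d_{n-1}=\mu^2d_n+\tfrac14\nu^2-3\la\mu^2,
\end{equation}
and that $\xi=\la-d_0$ and $\eta=d_0^2(d_1-d_{-1})/\mu$ lie in $\cO$. Then there is $\ka\in\cO$ with $\si(\ka)\in\cO^*$, $\wp(\ka)=\la$ and $\wp'(\ka)=\mu$. For any such $\ka$, the germs $\tau_n$ are non-zero and $\tau_{n+1}\tau_{n-1}=d_n\tau_n^2$ for all $n$.
\end{lemma}
\begin{prf}
The point $(\bar\la,\bar\mu)$ is smooth, so $\ka$ exists. The case $n=0$ of \eqref{dn} implies \eqref{cubic} with $d=d_0$, so $(\xi,\eta)$ and $(\la,\mu)$ lie on the same cubic. Now \eqref{tau1} gives the assertion for $n=0,\pm1$. The rest follows by induction in both directions, comparing \eqref{tau2} with the second equation in \eqref{dn}.
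\end{prf}

The even and odd subsequences of a Somos-5 sequence are known to satisfy a Somos-4 recurrence \cite{H5}. Applying the lemma to them gives a formula with no genericity assumption.

\begin{theorem}\label{ivp}
Let $X_0,\dots,X_4\in R^*$, and suppose that $\al,\be\in R$ are not both nilpotent. Set
$$
\la=\tfrac1{12}(J^2-8\al),\qquad g_2=12\la^2-2\be J-4\al^2,\qquad g_3=4\la^3-g_2\la-\be^2 .
$$
There is $\ka\in R$ with $\si(\ka)\in R^*$, $\wp(\ka)=\la$ and $\wp'(\ka)=\be$ such that the solution of \eqref{s5} is
\begin{equation}\label{univ}
X_{j+2k}=X_jB_j^{\,k}\,\frac{\Sigma(k\ka;\xi_j,\eta_j,g_2)}{\si(\ka)^{k^2}},\qquad j=2,3,\quad k\in\Z,
\end{equation}
where
$$
\xi_j=\la-p_j,\qquad \eta_j=(p_j+\al)(w_{j-1}-w_j),\qquad
B_j=\frac{X_j\,\Sigma(-\ka;\xi_j,\eta_j,g_2)}{X_{j-2}\,\si(\ka)}\in R^* .
$$
\end{theorem}
\begin{prf}
We work in $\cO$. Two applications of \eqref{qrt} give
$$
p_n^2p_{n+2}=\al^2p_n+\be(p_n+\al)w_{n-1},\qquad
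p_n^2p_{n-2}=\al^2p_n+\be(p_n+\al)w_n .
$$
Taking their sum and product, and using \eqref{ids}, we find
$$
p_n^2(p_{n+2}+p_{n-2})=(2\al^2+\be J)p_n-\be^2,\qquad
p_n^2p_{n+2}p_{n-2}=\be^2p_n+\al^4+\al^2\be J+2\al\be^2 .
$$
These are the equations \eqref{dn} for $d_k=p_{j+2k}$, with $\mu=\be$, $\nu=2\al^2+\be J$ and the stated $\la$. The difference of the first two equations gives $\eta=\eta_j\in\cO$. Also $(\bar\mu,\bar\nu)\neq(0,0)$, because $(\bar\al,\bar\be)\neq(0,0)$. By Lemma \ref{unif}, $x_{j+2k}/\tau_k$ is a geometric progression, and its terms at $k=0,-1$ show that its ratio is $B_j$.

It remains to show that $\tau_{-1}$ is a unit, so that the formula can be mapped to $R$. As $\tau_1\tau_{-1}=p_j$, this is clear unless $j=3$ and $\bar X_5=0$. In that case $\bar p_3=\bar w_3=0$ and $\bar\al\bar w_2+\bar\be=0$. Hence $\bar\be\neq0$ and $\bar\eta_3=-\bar\be$, and \eqref{tau1} gives $\bar\tau_2\bar\tau_{-1}^2=-\bar\be^2\neq0$.
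\end{prf}

After a change of the constants $A_\pm,B$, the solutions in \cite[Proposition 3.2]{HH} take the form
\begin{equation}\label{HH}
X_n=A_\pm B^n\frac{\si(Z_0+n\ka)}{\si(\ka)^{n^2}},\qquad
\al=\frac{\si(3\ka)}{\si(\ka)^9},\qquad
\be=-\frac{\si(4\ka)}{\si(2\ka)\si(\ka)^{12}} .
\end{equation}
Here the sign follows the parity of $n$, the parameters $Z_0,\ka,g_2,g_3$ lie in $R$, and $A_\pm,B,\si(\ka),\si(2\ka)$ are units.

\begin{theorem}\label{sharp}
The solution of \eqref{s5} with $X_0,\dots,X_4\in R^*$ has the form \eqref{HH} if and only if $\be+\al J$ is a unit and $(\bar w_1,\bar w_2)$ is not a fixed point of the reduced map $\varphi$.
\end{theorem}
\begin{prf}
We use the classical division polynomials
\begin{equation}\label{div}
\frac{\si(2\ka)}{\si(\ka)^4}=-\mu,\qquad
\frac{\si(3\ka)}{\si(\ka)^9}=3\la\mu^2-\tfrac14\nu^2,\qquad
\frac{\si(4\ka)}{\si(2\ka)\si(\ka)^{12}}=\nu(3\la\mu^2-\tfrac14\nu^2)-\mu^4 .
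\end{equation}
Assume the two conditions, and choose $\mu\in\cO^*$ with $\mu^4=K$. By \eqref{K}, $K_2$ and $K_3$ are units. After multiplying the odd terms by a square root of $K_2/\mu^2$, we have $K_n=\mu^2$ for all $n$. Then $d_n=x_{n+1}x_{n-1}/x_n^2$ satisfies $d_nd_{n+1}=w_n$ and $p_n+\al=\mu^2d_n$. Together with \eqref{ids}, this gives \eqref{dn} with $\nu=J$ and $\la=(J^2/4+\al)/(3\mu^2)$.

Apply Lemma \ref{unif} with the origin moved to the index $2$. Since $d_2$ is a unit, the original sequence is $x_n=A_\pm B^n\tau_{n-2}$ with units $A_\pm,B$. If $(\bar\xi,\bar\eta)$ were singular, then by Lemma \ref{Sig} the $\bar d_n$, and hence the $\bar w_n$, would be constant, which is excluded. So \eqref{log} has a solution $z_0\in\cO$. Putting $Z_0=z_0-2\ka$ and adjusting $A_\pm,B$ gives the first formula in \eqref{HH}. The other two follow from \eqref{div}.

Conversely, suppose that \eqref{HH} holds, and reduce it to $\C$. Then $\mu\neq0$, and \eqref{tau2} and \eqref{div} give $K=K_2K_3=\mu^4\neq0$. If $(w_1,w_2)$ were fixed, then no term would vanish and $\wp(z_0+n\ka)$ would have period two in $n$, where $z_0=\bar Z_0$. By \eqref{add}, $\wp'(z_0)=\wp'(z_0+\ka)=0$. Thus $2z_0$ and $2z_0+2\ka$ would lie in $\Lambda$, contradicting $\si(2\ka)\neq0$.
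\end{prf}

\begin{Example}
The classical sequence $1,1,1,1,1,2,3,5,11,\dots$ has $\al=\be=1$, $J=5$, $K=6$ and $w_2\neq w_3$. So all its deformations, over every $R$, have the form \eqref{HH}. No deformation of the constant sequence $x_n=1$ with $\al=\be=\frac12$ has that form, but all of them are given by \eqref{univ}.
\end{Example}

\section{Somos-5 shadows in closed form}

From now on $R=\D$ and $X_n=x_n+y_n\ve$. We write the coefficients and the first integral as $\al+\hat\al\ve$, $\be+\hat\be\ve$ and $J+\hat J\ve$, while $w_n,p_n,K$ refer to the complex sequence $(x_n)$. With $y_n=x_nY_n$, the coefficient of $\ve$ in \eqref{s5} is
\begin{equation}\label{odd}
\cL(Y):=(\al w_n+\be)(Y_{n+3}+Y_{n-2})-\al w_n(Y_{n+2}+Y_{n-1})-\be(Y_{n+1}+Y_n)=\hat\al w_n+\hat\be .
\end{equation}
For fixed $(x_n)$, the dual solutions form a vector space with coordinates $\hat\al,\hat\be,y_0,\dots,y_4$. The shadows are those with $\hat\al=\hat\be=0$. The dual version of $w_n$ is $w_n+v_n\ve$, where
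$$
v_n=w_nV_n,\qquad V_n=Y_{n+2}-Y_{n+1}-Y_n+Y_{n-1},
$$
and differentiating \eqref{J} gives
\begin{equation}\label{Jhat}
\hat J=(w_1-w_3)V_1+(w_2-w_0)V_2+\hat\al\Big(\frac1{w_1}+\frac1{w_2}\Big)+\frac{\hat\be}{w_1w_2}.
\end{equation}

Fix any constant $S_0$, and define
$$
S_{n+1}-S_n=w_n,\qquad H_n=\tfrac12(S_n^2+p_n).
$$
The first row of the table below consists of the four elementary shadows found in \cite{HH}. The other rows complete them to a basis.

\begin{lemma}\label{table}
The following sequences solve \eqref{odd}, with the indicated values of $\hat\al,\hat\be,\hat J$:
$$
\begin{array}{c|ccc}
Y_n&\hat\al&\hat\be&\hat J\\ \hline
1,\ (-1)^n,\ n,\ S_n&0&0&0\\
n^2/4&2\al&3\be&J\\
nS_n&\al J-3\be&5\be J+4\al^2&J^2-4\al\\
H_n&-\be J&\be J^2+\al^2J-\al\be&\al J+3\be
\end{array}
$$
In each case $x_nY_n$ is a Laurent polynomial in the initial data, so it is defined even if some terms of $(x_n)$ vanish.
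\end{lemma}
\begin{prf}
Treat the data as indeterminates. The values of $\cL$ on $1$, $(-1)^n$, $n$ and $n^2/4$ are immediate. Fix $n$ and put $(u,w,v)=(w_{n-1},w_n,w_{n+1})$. By \eqref{qrt} and \eqref{ids},
$$
(\al w+\be)(u^{-1}+v^{-1})=w(u+v)=g:=Jw-w^2-\al .
$$
Add a constant to $S$ so that $S_n+S_{n+1}=0$. Using $w_{n+2}=J-w-v-\al/v$ and $p_{n+3}=(\al w_{n+2}+\be)/v$, we obtain
$$
\begin{array}{lll}
S_{n+1}=\frac12w,& S_{n+2}=\frac12w+v,& S_{n+3}=J-\frac12w-\al/v,\\[3pt]
2H_{n+1}=\frac14w^2+wv,\ & 2H_{n+2}=\frac14w^2+Jv-\al,\ & 2H_{n+3}=(J-\frac12w)^2-\al+(\be-\al J)/v .
\end{array}
$$
The values at $n,n-1,n-2$ arise by replacing $v$ with $u$ and changing the sign of $S$. Hence
$$
\cL(S)=\al uwv(u^{-1}-v^{-1})-\al w(v-u)=0 .
$$
Adding constants to $S$ and to the index changes the last two sequences in the table only by combinations of $1,n,S_n$. We may therefore use this normalization of $S$, and measure the index from $n+\frac12$. This gives
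\begin{align*}
\cL(nS)&=\tfrac52\big[(\al w+\be)(2J-w)-\al g\big]-\tfrac32\al(w^2+g)-\tfrac12\be w\\
&=(\al J-3\be)w+5\be J+4\al^2,\\
\cL(2H)&=2(\al w+\be)\big[(J-\tfrac12w)^2-\al\big]+(\be-\al J)g-\al(\tfrac12w^3+Jg-2\al w)-\be(\tfrac12w^2+g)\\
&=2(-\be Jw+\be J^2+\al^2J-\al\be).
\end{align*}

For the last column, the coefficient of $\ve$ in the dual version of $\log K_n$ is
$$
k_n=\frac{p_n(Y_{n+2}+Y_{n-2}-2Y_n)+\hat\al}{p_n+\al}-(Y_{n+1}+Y_{n-1}-2Y_n),
$$
and \eqref{K} gives
\begin{equation}\label{kn}
\al\hat J=K(k_n+k_{n+1})-\hat\be-J\hat\al .
\end{equation}
For $1$, $(-1)^n$, $n$ and $n^2/4$ we get $k_n=0$, $4(-1)^n$, $0$ and $\frac32$ respectively. For the others, normalize $S_n=0$ and measure the index from $n$. Then \eqref{qrt} and \eqref{ids} give
\begin{gather*}
p_n(S_{n+2}+S_{n-2})=(p_n+\al)(S_{n+1}+S_{n-1}),\\
p_n(S_{n+2}-S_{n-2})=Jp_n+\be,\qquad (p_n+\al)(S_{n+1}-S_{n-1})=Jp_n-\be,\\
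2H_n=p_n,\qquad 2H_{n\pm i}=\pm JS_{n\pm i}-i\al-p_n\quad(i=1,2).
\end{gather*}
Substitution shows that $k_n=0$, $J$ and $\al$ for $S_n$, $nS_n$ and $H_n$ respectively. Now \eqref{kn} yields the last column.

Finally, in every row $\hat\al,\hat\be,Y_0,\dots,Y_4$ are Laurent polynomials. The Laurent property over the dual numbers then shows that every $x_nY_n$ is one.
\end{prf}

Let $M$ be the $3\times3$ matrix formed by the last three rows of the table, and put
\begin{align*}
\cA&=7\al\be J+8\al^3+9\be^2, &
\cB&=2\al\be J^2+(2\al^3+3\be^2)J-2\al^2\be,\\
\cC&=\al\be J^3+(\al^3+2\be^2)J^2+3\al\be^2, &
\Delta&=\be J^3+\al^2J^2-18\al\be J-16\al^3-27\be^2 .
\end{align*}
The cofactors of the last column of $M$ are $\cC,-\cB,\cA$. Expanding along that column gives $\det M=-K\Delta$.

\begin{theorem}\label{closed}
The seven solutions in Lemma \ref{table} form a basis of the space of dual solutions if and only if $K\Delta\neq0$. In that case every dual solution is
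\begin{equation}\label{gen}
y_n=x_n\big(aH_n+b\,nS_n+\tfrac14c\,n^2+c_1S_n+c_2n+c_3+c_4(-1)^n\big),
\end{equation}
where $(c,b,a)=(\hat\al,\hat\be,\hat J)M^{-1}$ and the constants $c_i$ are uniquely determined by the initial values. For a shadow,
\begin{equation}\label{abc}
(a,b,c)=\frac{\hat J}{K\Delta}\,(-\cA,\ \cB,\ -\cC).
\end{equation}
\end{theorem}
\begin{prf}
The kernel of $(Y_0,\dots,Y_4)\mapsto(V_1,V_2)$ is spanned by $1,n,(-1)^n$, and $S$ is sent to $\mathbf u=(w_2-w_0,w_3-w_1)$. If $\mathbf u=0$, then the first four solutions are dependent. In that case \eqref{Jhat} makes the last column of $M$ a combination of the other two, so $K\Delta=0$.

If $\mathbf u\neq0$, then by \eqref{Jhat} the map sending a dual solution to $(\hat\al,\hat\be,\hat J)\in\C^3$ is onto, and the first four solutions are a basis of its kernel. The other three complete the basis exactly when $M$ is invertible. Cramer's rule gives \eqref{abc}.
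\end{prf}

\begin{remark}
The last two rows of the table have natural origins. The variation of $w_n$ induced by $nS_n$ is the known master symmetry of the Volterra lattice (see \cite{AS}). The solution $H_n$ reflects Weierstrass' heat equation for $\si$ (see \cite{EGOY}). Hone \cite{H4} remarked that this equation could in principle remove the modular derivatives from the last Somos-4 shadow, without carrying out the calculation.
\end{remark}

\begin{Example}\label{fifth}
For the classical Somos-5 sequence, $K\Delta=102$ and $(\cA,\cB,\cC)=(52,73,203)$. The fifth shadow $0,0,0,0,1,1,2,5,17,23,118,\dots$ of \cite{HH} has $\hat J=-1$. With $m=n-2$ and $S_2=0$, it is given by
$$
\frac{y_n}{x_n}=\frac{208H_n-292\,mS_n+203\,m^2-\chi_n}{408}+\frac{S_n-m}{2},
$$
where $\chi_n=104$ for even $n$ and $\chi_n=223$ for odd $n$. Despite its first terms, Theorem \ref{sign} below shows that this shadow is eventually negative.
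\end{Example}

\section{Growth of shadows and twist of the QRT map}

In this section $\al,\be,x_0,\dots,x_4$ are positive, and shadows are real. In the coordinates $(\log w_1,\log w_2)$, the function $J$ is proper and has positive definite Hessian. Its only critical point is a minimum, of value $J_*$, at the fixed point $(w_*,w_*)$ of $\varphi$. Each level set with $J>J_*$ is a strictly convex oval. We have $K>0$, and the proof of Theorem \ref{closed} shows that $\Delta(J_*)=0$. By Descartes' rule $\Delta$ has only one positive root, so $K\Delta>0$ for $J>J_*$.

The Hamiltonian flow of $J$ commutes with $\varphi$. As in \cite{HRV}, it is the Volterra flow
\begin{equation}\label{volt}
\dot w_n=w_n(w_{n+1}-w_{n-1})=p_{n+1}-p_n .
\end{equation}
It traverses each oval with some period $T(J)$. Let $\theta\in\R/\Z$ be the time from an analytic transversal, divided by $T$. Then $\varphi$ acts by $\theta\mapsto\theta+\rho(J)$, where $\rho$ is the rotation number. Thus
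\begin{equation}\label{angle}
w_n=W(\theta+n\rho,J),\qquad p_n=U(\theta+n\rho,J),
\end{equation}
with $T,\rho,W,U$ real analytic. Let $\om(J)$ be the mean of $W$ over $\theta$.

For fixed $J$, let $\Pi$ be a periodic primitive of $T(U-\int_0^1U\,\dd\theta)$. By \eqref{volt}, $W(\theta)-\Pi(\theta+\rho)+\Pi(\theta)$ is constant, and averaging shows that it equals $\om$. Summation gives
\begin{equation}\label{Sn}
S_n=\om n+O(1),
\end{equation}
with no Diophantine condition on $\rho$.

\begin{lemma}\label{periods}
The function $F(J)=T(\om-\cB/\cA)$ satisfies
\begin{equation}\label{PF}
F'=\frac{\al\be\,T}{\cA^2}\,\ell,\qquad \ell=7\cB-2J\cA=(3\be^2-2\al^3)J-14\al^2\be .
\end{equation}
As $J\to J_*$ we have $F\to0$. As $J\to\infty$ we have $\om/J\to\frac27$ and $F\to\frac17\log(\be^2/\al^3)$.
\end{lemma}
\begin{prf}
Put $G=\al J+2\be$. By \eqref{qrt}, \eqref{ids} and \eqref{volt}, $w=w_1$ satisfies $\dot w^2=P(w)$, where
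$$
P=(Jw-w^2-\al)^2-4w(\al w+\be)=w^4-2Jw^3+(J^2-2\al)w^2-2Gw+\al^2 .
$$
In one period, $w$ goes once back and forth between two consecutive roots of $P$. They are simple, since they are reached in finite time. Hence $T=I_0$ and $T\om=I_1$, where $I_k=\oint w^kP^{-1/2}\dd w$ is taken around the interval between these roots.

For a polynomial $N(w)$, put $\cT(N)=N_wP-\frac12NP_w$, so that $\cT(N)P^{-3/2}\dd w=\dd(NP^{-1/2})$. Then
\begin{align*}
\cT(\al^2-Gw-\al w^2)&=2K(w^4-Jw^3+3\al w^2+2\be w),\\
\cT(w^2)&=-Jw^4+(J^2-2\al)w^3-3Gw^2+2\al^2w,\\
P-\cT(w)&=2w^4-3Jw^3+(J^2-2\al)w^2-Gw .
\end{align*}
Let $r=2\al\be J+2\al^3+3\be^2$, so that $\cA=3r+2\al^3+\al\be J$ and $\cB=Jr-2\al^2\be$. Multiply the three lines by $(r+2\al^3)/(2K)$, $-\al\be$ and $r$, and add. The right-hand side becomes $(\cA w-\cB)(w^3-Jw^2+\al w)$. Since $\partial_JP^{-1/2}=(w^3-Jw^2+\al w)P^{-3/2}$, integration gives
$$
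\cA I_1'-\cB I_0'=rI_0 .
$$
Therefore $F'=\big(r/\cA-(\cB/\cA)'\big)T$. Substituting $\cA'=7\al\be$ and $\cB'=r+2\al\be J$ gives \eqref{PF}.

As $J\to J_*$, we have $\om\to w_*$, and $T$ stays bounded because the minimum is nondegenerate. The scaling $(w,\al,\be,J)\mapsto(sw,s^2\al,s^3\be,sJ)$ lets us take $w_*=1$. Then
\begin{equation}\label{star}
\be=1-\al,\qquad J_*=3+\al,\qquad \cA(J_*)=\cB(J_*)=(3-\al)^2(1+\al),
\end{equation}
so $F\to0$.

For large $J$, the substitutions $w=\al/J+sJ^{-3/2}$ and $w=J+s$ give $JP\to s^2-4\al\be$ and $P/J^2\to s^2-4\al$ respectively. So $P$ has four real roots
$$
e_{1,2}=\al/J\mp\big(2\sqrt{\al\be}+o(1)\big)J^{-3/2},\qquad e_{3,4}=J\mp2\sqrt\al+o(1),
$$
and $I_k=2\int_{e_2}^{e_3}w^kP^{-1/2}\dd w$. Split the integral at $w=1$. Up to a factor $1+O(1/J)$, the polynomial $P$ equals $J^2(w-e_1)(w-e_2)$ on $[e_2,1]$ and $w^2(e_3-w)(e_4-w)$ on $[1,e_3]$. We apply the formula
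$$
\int_b^c\frac{\dd s}{\sqrt{(s-a)(s-b)}}=\log\frac{(\sqrt{c-a}+\sqrt{c-b}\,)^2}{b-a}\qquad(a<b<c),
$$
taking $s=1/w$ in the second part of $I_0$ and $s=-w$ in the second part of $I_1$. The first part of $I_1$ is $O(J^{-1}\log J)$. The result is
$$
JI_0=2\log\frac{J^{3/2}}{\sqrt{\al\be}}+2\log\frac{J^2}{\sqrt\al}+o(1)=\log\frac{J^7}{\al^2\be}+o(1),\qquad
I_1=\log\frac{J^2}{\al}+o(1).
$$
Since $\cB/\cA=\frac27J+O(1)$, both limits at infinity follow.
\end{prf}

\begin{theorem}\label{sign}
If $J>J_*$, then every dual solution \eqref{gen} satisfies
$$
y_n/x_n=\big(\tfrac12a\om^2+b\om+\tfrac14c\big)n^2+O(|n|)\qquad\text{as }|n|\to\infty .
$$
For a shadow, the coefficient of $n^2$ is $q\hat J$, where
$$
q(J)=\frac{4\cB\om-2\cA\om^2-\cC}{4K\Delta}>0 .
$$
In particular, a shadow with $\hat J\neq0$ has the sign of $\hat J$ for all large $|n|$.
\end{theorem}
\begin{prf}
The formulae follow from Theorem \ref{closed}, equation \eqref{Sn} and the boundedness of $p_n$. It remains to prove that $q>0$.

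Fix $x_0,\dots,x_3$ with $w_1=w_*$, and vary $x_4$ so that $w_2=w_*e^s$. Let $j(s)$ be the resulting value of $J$. Since $x_n$ is a Laurent polynomial with non-negative coefficients, $\log x_n$ is convex in $s$. Its derivative is $y_n/x_n$ for a shadow with $\hat J=j'(s)$. Dividing by $n^2$ and letting $n\to\infty$, we see that $q(j(s))j'(s)$ is non-decreasing on $\R\setminus\{0\}$.

Every $J>J_*$ equals $j(s_\pm)$ for some $s_-<0<s_+$, and $j'(s_-)<0<j'(s_+)$. Monotonicity gives $q(J)\geq0$. If $q(J)=0$, it also forces $q$ to vanish on $(J_*,J]$, and hence everywhere by analyticity. This is impossible, because $\om\sim2J/7$ gives $q\sim1/(28J)$ as $J\to\infty$.
\end{prf}

We now turn to the shadow orbits $(v_n,v_{n+1})$ plotted in \cite{HH}. The use of an inhomogeneous Picard--Fuchs equation such as \eqref{PF} to control a rotation number is due to Beukers and Cushman \cite{BC}, who proved monotonicity for the Lyness map. See \cite{BR,Du} for rotation numbers of other QRT maps, and \cite{CGM} for non-monotone examples with periodic coefficients.

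\begin{theorem}\label{twist}
If $J>J_*$, then every shadow satisfies
\begin{equation}\label{spiral}
(v_n,v_{n+1})=n\,\hat J\,T\rho'\,(\dot w_n,\dot w_{n+1})+O(1),\qquad
T\rho'=\frac{\cB-\cA\om}{K\Delta}.
\end{equation}
On the interval $J_*<J<\infty$:
\begin{itemize}
\item[(i)] if $\be^2\leq\al^3$, then $\rho'>0$;
\item[(ii)] if $\al^3<\be^2<2\al^3$, then $\rho'$ has exactly one zero $J_0$, where $\rho$ has a nondegenerate maximum;
\item[(iii)] if $\be^2\geq2\al^3$, then $\rho'<0$.
\end{itemize}
Thus a shadow orbit is bounded if $\hat J=0$, or if $J=J_0$ in case (ii). Otherwise its distance from the origin lies between two positive multiples of $|n|$ for all large $|n|$.
\end{theorem}
\begin{prf}
Differentiating \eqref{angle} with respect to the initial data gives $v_n=n\hat JT\rho'\dot w_n+O(1)$. On the other hand, the increments of $S_n$ are bounded, so \eqref{gen} and \eqref{Sn} give
$$
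V_n=(aS_n+bn)(w_{n+1}-w_{n-1})+O(1),\qquad v_n=n(a\om+b)\dot w_n+O(1).
$$
The vector $(\dot w_n,\dot w_{n+1})$ is bounded, and bounded away from zero, on each oval. Comparing the two expressions and using \eqref{abc} proves \eqref{spiral}. In particular, $\rho'=-\cA F/(K\Delta T^2)$ has the opposite sign to $F$.

Normalize as in \eqref{star}, which does not change $\be^2/\al^3$. Then
$$
\ell(J_*)=(1-2\al)\cA(J_*),\qquad \be^2-2\al^3=(1-2\al)(1+\al^2).
$$
If $\be^2\geq2\al^3$, then $\ell(J_*)\geq0$ and $\ell$ has positive slope. So $F$ increases from $0$, which proves (iii).

If $\be^2<2\al^3$, then $\ell(J_*)<0$. As $\ell$ is linear, $F$ either decreases from $0$ throughout, or first decreases and then increases. In both cases its limit is $\frac17\log(\be^2/\al^3)$. If $\be^2\leq\al^3$, it follows that $F<0$ everywhere. If $\be^2>\al^3$, then $F$ has exactly one zero, and $F'>0$ there. This proves (i) and (ii).
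\end{prf}

The coefficients $\al=\be=1$ used for the plots in \cite{HH} lie on the boundary of case (i). So the outward motion seen there occurs over every oval, at a linear rate. For any slightly larger $\be$, there is one oval over which all shadow orbits are bounded.

\section{Dual Somos-4 sequences}

Consider the Somos-4 recurrence
\begin{equation}\label{s4}
X_{n+2}X_{n-2}=\gamma X_{n+1}X_{n-1}+\delta X_n^2
\end{equation}
with all terms and $\delta$ invertible. With $d_n=X_{n+1}X_{n-1}/X_n^2$ and $w_n=d_nd_{n+1}$, it has the first integral
\begin{equation}\label{J4}
J=w_n+\frac{\gamma(d_n+d_{n+1})+\delta}{w_n}.
\end{equation}
Multiplying the relations $p_n=\gamma d_n+\delta$ at $n$ and $n+1$ recovers the known fact \cite{H5} that the sequence satisfies \eqref{s5} with $\al=-\delta$ and $\be=\gamma^2+\delta J$. Since $K_n=\gamma$, the quantity \eqref{J4} agrees with \eqref{J}.

Following \cite{OT}, take $x_1=\dots=x_4=1$, $\gamma=1+\hat\gamma\ve$ and $\delta=1+\hat\delta\ve$. For $i=1,\dots,4$, let $y^{(i)}$ be the shadow whose initial vector $(y_1,\dots,y_4)$ is the $i$th standard basis vector. Let $y^{(\gamma)}$ and $y^{(\delta)}$ be the solutions with zero initial vector and $(\hat\gamma,\hat\delta)=(1,0)$ and $(0,1)$ respectively. In \cite[Section 2]{OT} it is conjectured that $y^{(3)},y^{(\gamma)},y^{(\delta)}$ are positive, and that the last two grow faster than $x_n$. The signs of the other three shadows are reported there for $n\leq100$.

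\begin{theorem}\label{OT}
For all $n\geq5$ we have $y_n^{(1)}<0$ and $y_n^{(3)}>0$, and both $y_n^{(\gamma)}$ and $y_n^{(\delta)}$ lie between two positive constant multiples of $n^2x_n$. Moreover, $y^{(2)}_n>0$ for $n\geq76$, and $y_n^{(4)}<0$ for $n\geq62$.
\end{theorem}
\begin{prf}
Here $(\al,\be,J)=(-1,5,4)$ and $K\Delta=37$, while
$$
\hat J=2\hat\gamma+\hat\delta-(y_1-y_2-y_3+y_4),\qquad
\hat\al=-\hat\delta,\qquad \hat\be=2\hat\gamma+4\hat\delta+\hat J .
$$
Put $m=n-\frac52$ and normalize $S_3=\frac12$. Then
$$
(S_1,\dots,S_6)=(-\tfrac52,-\tfrac12,\tfrac12,\tfrac52,4,\tfrac{31}6),\qquad (p_1,\dots,p_5)=(3,2,2,3,\tfrac74).
$$
Define $E_n$ by $37E_n=82H_n-128mS_n+99m^2-85$. For $Y_n=y_n/x_n$, Theorem \ref{closed} gives
\begin{align*}
2Y_n^{(1)}&=E_n-(S_n-m), & 2Y_n^{(2)}&=1-E_n-(5m-3S_n),\\
2Y_n^{(4)}&=E_n+(S_n-m), & 2Y_n^{(3)}&=1-E_n+(5m-3S_n),\\
74Y_n^{(\gamma)}&=-20H_n+24mS_n-7m^2+\tfrac{73}4, & 74Y_n^{(\delta)}&=-26H_n+46mS_n-35m^2+\tfrac{53}2 .
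\end{align*}
Each formula can be checked by comparing $\hat\al,\hat\be$ with Lemma \ref{table} and evaluating at $n=1,\dots,5$.

By \eqref{J4}, $4\geq w_n+2w_n^{-1/2}+w_n^{-1}$, which forces $w_n\geq1$. Then $w_{n-1}+w_n+w_{n+1}=4+1/w_n\leq5$. Hence $w_n\leq3$ and $w_{n-1}+w_n\leq4$, so that $p_n\leq4$ and $\frac{13}3\leq S_{n+3}-S_n\leq5$. Induction from $n=4,5,6$ gives
$$
t:=S_n/m\in[\tfrac{13}9,\tfrac53]\qquad(n\geq4).
$$
Now $37E_n\leq Q(t)m^2+79$, where $Q(t)=41t^2-128t+99$ is convex, with $Q(\frac{13}9)=-\frac{28}{81}$ and $Q(\frac53)=-\frac49$. For each of the six sequences, the bound obtained from $p_n\leq4$ is either a convex upper bound or a concave lower bound in $t$. It is therefore enough to evaluate it at the two endpoints, which gives
\begin{align*}
74Y_n^{(1)}&\leq-\tfrac{28}{81}m^2-\tfrac{148}9m+79<0 && (n\geq7),\\
74Y_n^{(2)}&\geq\tfrac{28}{81}m^2-\tfrac{74}3m-42>0 && (n\geq76),\\
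74Y_n^{(3)}&\geq\tfrac{28}{81}m^2-42>0 && (n\geq14),\\
74Y_n^{(4)}&\leq\max\big\{-\tfrac{28}{81}m^2+\tfrac{148}9m,\ -\tfrac49m^2+\tfrac{74}3m\big\}+79<0 && (n\geq62),\\
74Y_n^{(\gamma)}&\geq\tfrac{47}9m^2-\tfrac{87}4>0,\qquad
74Y_n^{(\delta)}\geq\tfrac{350}{81}m^2-\tfrac{51}2>0 && (n\geq5).
\end{align*}
The upper bounds $O(n^2)$ are clear from the formulae. The remaining terms, listed in \cite{OT}, are $y_5^{(1)}=y_6^{(1)}=-2$ and
$$
(y_5^{(3)},\dots,y_{13}^{(3)})=(2,4,5,48,94,635,4732,18594,299835),
$$
and these have the stated signs.
\end{prf}

\begin{remark}
Ovsienko and Tabachnikov report from computer calculations that $y_n^{(2)}>0$ for $15\leq n\leq100$ and $y^{(4)}_n<0$ for $26\leq n\leq100$. We have not repeated those calculations. Combined with them, Theorem \ref{OT} shows that neither sign changes again. The positivity of $y^{(\gamma)}$ and $y^{(\delta)}$, without the growth rate, can also be read off from \cite{Sp}.
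\end{remark}

\section{Conclusion}

The Somos-5 initial value problem has a uniform analytic solution over finite-dimensional commutative local algebras, provided that the coefficients are not both nilpotent. The usual sigma function formula fails in exactly two situations, both visible in the reduced sequence. Over the dual numbers, and off the discriminant, the partial sums of the QRT orbit suffice to write down every solution, and this determines the growth and signs of the shadows.

It would be interesting to find the analogue of \eqref{gen} for Gale--Robinson recurrences of higher order. There one expects a quadratic expression in $n$ and in several sums, one for each commuting flow.

\end{document}
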